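# Sharp localization of annealed Brownian motion in a heavy tailed Poissonian potential, up to and including the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Brownian motion in a Poissonian potential with shape function $|x|^{-\alpha}\wedge1$ under the annealed measure. For $d<\alpha<d+2$ we replace Fukushima's localization bound by exact limit laws for the range. We also approximate the whole trajectory in total variation and compute the partition function up to a factor $1+o(1)$. At the critical exponent $\alpha=d+2$ we prove that the associated variational problem has a unique minimizer up to translation. We then prove confinement in a ball and identify the scaling limit. All results hold in every dimension.

## 1. Introduction

Let $\omega=\sum_i\delta_{\omega_i}$ be a unit intensity Poisson process on $\mathbb R^d$ with law $\mathbb P$, and let $(X,P_x)$ be standard Brownian motion. Put $v(x)=|x|^{-\alpha}$ and $V_\omega(x)=\sum_i (v\wedge1)(x-\omega_i)$. The annealed measure is
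$$dQ_t=Z_t^{-1}\exp\Big(-\int_0^tV_\omega(X_s)\,ds\Big)\,d\mathbb P\,dP_0 .$$
For $d<\alpha\le d+2$ define
$$r=t^{\frac{\alpha-d+2}{4\alpha}},\qquad T=\frac t{r^2}=t^{\frac{\alpha+d-2}{2\alpha}},\qquad \varepsilon=rt^{-1/\alpha}=t^{-\frac{d+2-\alpha}{4\alpha}},$$
so that $t^{d/\alpha}=T\varepsilon^{-2}$. The rescaled path is $\tilde X_s=r^{-1}X_{r^2s}$, $s\le T$. Its range is $\mathcal R$ and its barycenter is $\bar X=T^{-1}\int_0^T\tilde X_s\,ds$. Write $B_s=B(0,s)$, let $\sigma_d$ be the area of the unit sphere, and define $\kappa>0$ by
$$\kappa^2=\frac1d\int|\nabla v|^2e^{-v}=\frac1d\int(\Delta v)e^{-v}=\frac{\alpha\sigma_d}d\,\Gamma\Big(\frac{2\alpha-d+2}\alpha\Big).$$

### Previous results

For $d<\alpha<d+2$, Pastur [12] (first term) and Fukushima [6] (second term) proved
$$\log Z_t=-a_1t^{d/\alpha}-(a_2+o(1))T,\qquad a_1=|B_1|\Gamma(1-d/\alpha),\quad a_2=d\kappa/2.$$
Fukushima [7, Theorem 1.1] proved that for every $\delta>0$,
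$$Q_t\Big(\max_{s\le t}|X_s|\le r(\log t)^{1/2+\delta}\Big)\to1. \tag{1.1}$$
He also showed that, on bounded time intervals, $\tilde X$ converges weakly to an Ornstein–Uhlenbeck process with a Gaussian random center [7, Theorem 1.5].

For $\alpha=d+2$, Ôkura [11] determined the leading order of $\log Z_t$. The relevant variational problem is
$$\chi=\inf\mathcal E(\phi),\qquad \mathcal E(\phi)=\frac12\int|\nabla\phi|^2+\int\big(1-e^{-v*\phi^2}\big), \tag{1.2}$$
over $\phi\in H^1(\mathbb R^d)$ with $\phi\ge0$ and $\|\phi\|_2=1$.

For compactly supported shape functions, confinement is due to Sznitman [14] and Povel [13]. There the Faber–Krahn inequality identifies the optimal shape. To my knowledge, the results of [6, 7] have not been sharpened, and at $\alpha=d+2$ neither uniqueness in (1.2) nor localization of the path was known.

### New results

**Theorem A.** Let $d<\alpha<d+2$ and $\varrho_t=(\kappa^{-1}\log T)^{1/2}$. Fix an integer $N\ge\frac{\alpha+d-2}{d+2-\alpha}$. The following hold under $Q_t$ as $t\to\infty$.

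(i) The Hausdorff distance between $\mathcal R$ and $B(\bar X,\varrho_t)$ tends to $0$ in probability. With $\mathcal N$ a standard Gaussian vector in $\mathbb R^d$,
$$r^{-1}\max_{s\le t}|X_s|-\varrho_t\ \Longrightarrow\ \kappa^{-1/2}|\mathcal N|.$$

(ii) For every $x\in\mathbb R$,
$$Q_t\Big(\kappa\max_{s\le T}|\tilde X_s-\bar X|^2\le\log T+\frac d2\log\log T+\log\frac{2\kappa}{\Gamma(d/2)}+x\Big)\to \exp(-e^{-x}).$$

(iii) With the recursively computable constants $a_k$ of (3.2),
$$Z_t=(1+o(1))\,(2\kappa T)^{d/2}\exp\Big(-t^{d/\alpha}\sum_{k=0}^{N+1}a_{k+1}\varepsilon^{2k}\Big).$$

(iv) Let $U$ be the explicit perturbation (3.3) of $U_0=\kappa|x|^2/2$. Let $\mathbf M$ be the law on $[0,T]$ of the stationary diffusion $Y$ with generator $\frac12\Delta-\nabla U\cdot\nabla$, reweighted by $e^{U(Y_0)+U(Y_T)}$ and normalized. The total variation distance between the law of $(\tilde X_s)_{s\le T}$ and the $\mathbf M$-law of $(Y_s-Y_0)_{s\le T}$ tends to $0$.

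(v) If $U$ is replaced by the Ornstein–Uhlenbeck potential $U_0$, this distance tends to $0$ when $\alpha<2+d/3$, and to $1$ when $\alpha>2+d/3$.

**Theorem B.** Let $\alpha=d+2$, so that $r=t^{1/(d+2)}$ and $T=r^d$.

(i) Problem (1.2) has a minimizer $\phi_*$, unique up to translation. When centered at $0$, it is radial and nonincreasing. For some $R\in(0,\infty)$, it is smooth and positive in $B_R$ and vanishes outside $B_R$.

(ii) The Hausdorff distance between $\mathcal R$ and $B(\bar X,R)$ tends to $0$ in $Q_t$-probability.

(iii) In $Q_t$-probability, in the weak and vague topologies respectively,
$$\frac1T\int_0^T\delta_{\tilde X_s-\bar X}\,ds\to\phi_*^2\,dx,\qquad \frac1T\sum_i\delta_{\omega_i/r-\bar X}\to e^{-v*\phi_*^2}\,dy .$$

(iv) The diffusion $Y^*$ with generator $\frac12\Delta+\nabla\log\phi_*\cdot\nabla$ and initial density $\phi_*/\|\phi_*\|_1$ never reaches $\partial B_R$. For each $S<\infty$, $(\tilde X_s)_{s\le S}$ converges to $(Y^*_s-Y^*_0)_{s\le S}$ in total variation. Moreover,
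$$t^{-1/(d+2)}\max_{s\le t}|X_s|\ \Longrightarrow\ R+|Y_0^*|.$$

The only earlier result on this model that we use is (1.1), as an a priori bound in the proof of Theorem A.

For Theorem A we fix the barycenter by a Gaussian weight that cancels the contribution of the translation mode. This is a version of the collective coordinate method from physics. Mixtures of ground state diffusions also arise in other mean-field models; see [1].

For Theorem B(i) we combine polarization [2], an interpolation in the spirit of McCann [10], and a convexity property of ground state energies (Lemma 4). Confinement is proved by inserting Poisson points on successively finer scales. Modification of the environment is also a main tool in [4].

## 2. Preliminaries

Let $\mathbb W=\int_{\mathbb R^d}P_x\,dx$, with coordinate path $Y$. Put $L=T^{-1}\int_0^T\delta_{Y_s}ds$ and $\bar Y=\int x\,L(dx)$. We write $Y\subset O$ for $Y[0,T]\subset O$. For a potential $W$ that is bounded below, with the value $+\infty$ allowed, set
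$$\mathcal H_W(\psi)=\frac12\int|\nabla\psi|^2+\int W\psi^2,\qquad\lambda(W)=\inf_{\|\psi\|_2=1}\mathcal H_W(\psi).$$
Ground states are nonnegative and normalized in $L^2$. The inner product of $L^2$ is $(\cdot,\cdot)$. "W.h.p." means with probability tending to one.

**Lemma 1.** Suppose that $-\frac12\Delta+W$, with Dirichlet conditions on an open set $O$, has ground state $\phi$, ground state energy $\lambda$, and spectral gap at least $\gamma$. For $|f|\le1$ put $S_f=\sqrt T(\int f\,dL-\int f\phi^2)$. Then for bounded open $O'\subset O$,
$$\mathbb W\Big[e^{-\int_0^TW(Y_s)ds}\,e^{\gamma S_f^2/72};\,Y\subset O'\Big]\le2|O'|e^{-T\lambda}.$$

*Proof.* Let $\bar f=f-\int f\phi^2$. Suppose the component of a unit vector $\psi$ orthogonal to $\phi$ has norm $b$. Then $|\int\bar f\psi^2|\le6b$ and $\mathcal H_W(\psi)\ge\lambda+\gamma b^2$. Hence, for real $\theta$,
$$-\tfrac12\Delta+W-\theta T^{-1/2}\bar f\ \ge\ \lambda-9\theta^2/(\gamma T).$$
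The Feynman–Kac formula gives $\mathbb W[e^{-\int W+\theta S_f};Y\subset O']\le|O'|e^{-T\lambda+9\theta^2/\gamma}$. Average over a centered Gaussian $\theta$ of variance $\gamma/36$. ∎

## 3. Proof of Theorem A

Put $K=\log t$. We write $\tilde O(a)$ for a quantity bounded by $CK^Ca$, and call a quantity *negligible* if it is $O(t^{-p})$ for every $p$. Since $T\varepsilon^{2N}\le1$, we have $\tilde O(\varepsilon^{2N+1})=o(1/T)$.

### 3.1 The reference diffusion

Let $b_0=1$ and $b_j=[2^jj!\,d(d+2)\cdots(d+2j-2)]^{-1}$. By Pizzetti's formula, the mean of $v(y-z)$ over $|z|=s$ has Taylor series $\sum_jb_js^{2j}\Delta^jv(y)$.

Consider a formal series $\mathsf U=\sum_{k\ge0}\varepsilon^{2k}U_k$, where $U_0=\kappa|x|^2/2$ and each $U_k$ is a polynomial in $|x|^2$ vanishing at $0$. For a polynomial $p$ let $\langle p\rangle=\int pe^{-2\mathsf U}/\int e^{-2\mathsf U}$, expanded and integrated term by term. Define the formal series
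$$\mathsf n(y)=\exp\Big(-\sum_{j\ge0}\varepsilon^{2j}b_j\langle|x|^{2j}\rangle\Delta^jv(y)\Big),$$
$$\sum_{k\ge0}\varepsilon^{2k}W_k(x)=\sum_{j\ge1}\varepsilon^{2j-2}b_j|x|^{2j}\int\mathsf n\,\Delta^jv\,dy .$$
All these integrals converge, because of the factor $e^{-v}$ and because $\alpha>d$. We have $W_0=\kappa^2|x|^2/2$. For $k\ge1$, $W_k$ depends only on $U_0,\dots,U_{k-1}$. Define $U_k$ recursively by
$$\big(-\tfrac12\Delta+\kappa x\cdot\nabla\big)U_k=W_k-\tfrac12\sum_{i=1}^{k-1}\nabla U_i\cdot\nabla U_{k-i}+\text{const}. \tag{3.1}$$
The solution is unique, since the operator on the left is triangular in the basis $|x|^{2j}$ with diagonal entries $2j\kappa$. Equation (3.1) says that $\frac12(|\nabla\mathsf U|^2-\Delta\mathsf U)$ and $\sum\varepsilon^{2k}W_k$ differ by a series independent of $x$. Define $a_k$ by
$$\varepsilon^{-2}\int(1-\mathsf n)\,dy+\tfrac12\langle|\nabla\mathsf U|^2\rangle=\sum_{k\ge0}a_{k+1}\varepsilon^{2k-2}. \tag{3.2}$$
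This reproduces $a_1$ and $a_2$. The next constant is
$$a_3=\frac1{32\kappa^2}\int\big(\Delta^2v-(\Delta v)^2\big)e^{-v}.$$
Here $U_1$ does not contribute, because $e^{-U_0}$ is proportional to the ground state for $W_0$.

Fix a smooth radial $\zeta$ equal to $1$ on $B_1$ and supported in $B_2$. Set
$$U(x)=U_0(x)+\zeta(x/K)\sum_{k=1}^N\varepsilon^{2k}U_k(x). \tag{3.3}$$
Let $w=\frac12(|\nabla U|^2-\Delta U)$, $H=-\frac12\Delta+w$ and $\phi=e^{-U}/\|e^{-U}\|_2$, so that $H\phi=0$. Let $w_0,H_0,\phi_0,\mathbf M_0$ be the corresponding objects for $U_0$. Then
$$\|w-w_0\|_\infty+\|\phi/\phi_0-1\|_\infty=\tilde O(\varepsilon^2).$$
We have $\mathcal H_w(g\phi)=\frac12\int|\nabla g|^2\phi^2$. By the min–max principle, the Dirichlet eigenvalues of $H$ in any open set are therefore $1+o(1)$ times those of $H_0$, uniformly in the set. In particular, $H$ has spectral gap at least $\kappa/2$ for large $t$.

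For open $O$, let $H_O$ be the Dirichlet restriction of $H$ and $\lambda_O$ its lowest eigenvalue. Put $\mathcal Z(O)=\mathbb W[e^{-\int_0^Tw(Y_s)ds};Y\subset O]$. By Girsanov's formula,
$$d\mathbf M=\mathcal Z(\mathbb R^d)^{-1}e^{-\int_0^Tw(Y_s)ds}\,d\mathbb W.$$

**Lemma 2.**

(a) For every open $O$, $\mathcal Z(O)\le Ce^{-(T-2)\lambda_O}$ and $\lambda_O\ge\frac\kappa2\int_{O^c}\phi^2$.

(b) If $a=a(t)\to\infty$, then $\lambda_{B_a}\sim\frac{2\kappa}{\Gamma(d/2)}(\kappa a^2)^{d/2}e^{-\kappa a^2}$.

(c) $\mathcal Z(\mathbb R^d)\to(4\pi/\kappa)^{d/2}$, and $\mathbf M(Y\subset B_a)=e^{-T\lambda_{B_a}}+o(1)$ for $a$ as in (b). Under $\mathbf M$, $Y_0\Rightarrow\kappa^{-1/2}\mathcal N$.

*Proof.* (a) Mehler's formula gives $e^{-H_O}1\le Ce^{-H_0}1\le Ce^{-c|x|^2}$. The first bound follows from $\mathcal Z(O)=(e^{-H_O}1,e^{-(T-2)H_O}e^{-H_O}1)$. If $\psi$ is a unit vector supported in $O$, then $1-(\psi,\phi)^2\ge\int_{O^c}\phi^2$. The spectral gap now gives the second bound.

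(b) It suffices to treat $H_0$. Write its ground state in $B_a$ as a multiple of $g(|x|)\phi_0$, with $g(0)=1$ and $g(a)=0$. With $p(s)=\sigma_ds^{d-1}\phi_0(s)^2$, the eigenvalue equation reads
$$-g'(s)=\frac{2\lambda_{B_a}}{p(s)}\int_0^sgp .$$
Cutting off $\phi_0$ shows that $\lambda_{B_a}\to0$. Hence $0\le g\le1$ and $g\to1$ locally uniformly. Integrating the equation over $[0,a]$ gives
$$\lambda_{B_a}^{-1}\sim2\int_1^a\frac{ds}{p(s)}\sim\frac1{\kappa a\,p(a)},$$
which is (b).

(c) Let $O$ be $B_a$ or $\mathbb R^d$, with ground state $\phi_O$. Since $\lambda_O\to0$, the gap gives $\phi_O\to\phi_0$ in $L^2$. Also $\phi_O=e^{2\lambda_O}e^{-2H_O}\phi_O\le Ce^{-H_O}1\le Ce^{-c|x|^2}$. Thus $\|\phi_O\|_1^2\to\|\phi_0\|_1^2=(4\pi/\kappa)^{d/2}$. The spectral expansion gives
$$\mathcal Z(O)=\|\phi_O\|_1^2e^{-T\lambda_O}+O(e^{-\kappa T/2}).$$
It also shows that the density $e^{-TH}1/\mathcal Z(\mathbb R^d)$ of $Y_0$ converges in $L^2$ to the probability density $\phi_0/\|\phi_0\|_1$. ∎

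### 3.2 Linearizing the annealed weight

For a probability measure $\nu$ put
$$u_\nu(y)=\int(v\wedge t)(y-\varepsilon x)\,\nu(dx),\qquad F(\nu)=\varepsilon^{-2}\int(1-e^{-u_\nu})\,dy.$$
The functional $F$ is translation invariant. By the Laplace functional of the Poisson process and scaling, the $Q_t$-law of $\tilde X$ is $Z_t^{-1}e^{-TF(L)}dP_0$.

Let $D=\{|y|>1/K\}$. If $\nu$ is supported in $B_K$, then $u_\nu\ge(K/2)^\alpha$ off $D$. Since $\alpha>1$, the function $e^{-u_\nu}$ is negligible there. For $y\in D$ and $x\in B_K$ the truncation at $t$ is inactive, and
$$v(y)\le K^\alpha,\qquad|\nabla^jv(y-\varepsilon x)|\le C_jK^jv(y). \tag{3.4}$$
Let $\mu$ be $\phi^2dx$ conditioned on $B_K$, and define
$$W(x)=\varepsilon^{-2}\int_D\big(v(y-\varepsilon x)-v(y)\big)e^{-u_\mu(y)}dy,\qquad\chi_t=\sum_{k=0}^{N+1}a_{k+1}\varepsilon^{2k-2}.$$

**Lemma 3.** Uniformly on $B_K$, $W=w+c_t+o(1/T)$ for a constant $c_t$. Also $F(\mu)-\int w\,d\mu=\chi_t+o(1/T)$.

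*Proof.* Gaussian integrals of polynomials over $B_K^c$ are negligible. Expand $e^{-2(U-U_0)}$ on $B_K$. For each polynomial $p$, this shows that $\int p\,d\mu$ equals $\langle p\rangle$ truncated after $\varepsilon^{2N}$, up to $\tilde O(\varepsilon^{2N+2})$.

By (3.4), the Taylor polynomial of degree $2N+2$ of $x\mapsto v(y-\varepsilon x)$ has error $\tilde O(\varepsilon^{2N+3})v(y)$. Since $\mu$ is rotation invariant, Pizzetti's formula applies. Thus on $D$ the function $e^{-u_\mu}$ equals $\mathsf n$ truncated after $\varepsilon^{2N+2}$, up to $\tilde O(\varepsilon^{2N+3})ve^{-v}$.

The function $W$ is radial, so it too may be averaged over spheres. The integrals of the coefficients over $D$ extend to $\mathbb R^d$ with negligible error. Therefore
$$W=\sum_{k\le N}\varepsilon^{2k}W_k+\tilde O(\varepsilon^{2N+1})\quad\text{on }B_K.$$
Likewise $F(\mu)$ equals $\varepsilon^{-2}\int(1-\mathsf n)$ truncated after $\varepsilon^{2N}$, with the same error. The claims follow from (3.1), (3.2) and the identity $-\int w\phi^2=\frac12\int|\nabla U|^2\phi^2$. ∎

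### 3.3 Proof of (iii) and (iv)

Let $\mathcal N'$ be a standard Gaussian vector independent of $\tilde X$. Let $\hat Q$ be the law of
$$Y_s=\tilde X_s-\bar X+(\kappa^2T)^{-1/2}\mathcal N'.$$
Changing variables from $\bar Y$ to $Y_0$ gives the exact identity
$$Z_t\,d\hat Q=\Big(\frac{\kappa^2T}{2\pi}\Big)^{d/2}\exp\Big(-TF(L)-\frac{\kappa^2T}2|\bar Y|^2\Big)d\mathbb W. \tag{3.5}$$
Let $G=\{Y\subset B_K\}$. Then $\hat Q(G)\to1$ by (1.1), and $\mathbf M(G)\to1$ by Lemma 2.

On $G$, put $h=u_L-u_\mu$. Up to a negligible error,
$$F(L)=F(\mu)+\int W\,d(L-\mu)-J,\qquad J=\varepsilon^{-2}\int_De^{-u_\mu}(e^{-h}-1+h)\,dy .$$
By (3.4), for $y\in D$ and $x\in B_K$ we can write
$$v(y-\varepsilon x)-v(y)=-\varepsilon x\cdot\nabla v(y)+C\varepsilon^2K^4v(y)f_y(x),\qquad|f_y|\le1.$$
Extend $f_y$ by zero outside $B_K$, and let $g_y=\int f_y\,d(L-\mu)$. Since $\mu$ is centered,
$$h(y)=-\varepsilon\bar Y\cdot\nabla v(y)+C\varepsilon^2K^4v(y)g_y.$$
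Both $h$ and $u_\mu-v$ are $\tilde O(\varepsilon)$ uniformly on $D$. Hence
$$\varepsilon^{-2}e^{-u_\mu}(e^{-h}-1+h)=\tfrac12(\bar Y\cdot\nabla v)^2e^{-v}+\tilde O(\varepsilon)\,v^2e^{-v}\big(|\bar Y|^2+g_y^2\big).$$
The first term integrates to $\frac12\kappa^2|\bar Y|^2$, up to a negligible error. It therefore cancels the Gaussian factor in (3.5).

To bound the second term, note that $\sqrt Tg_y-S_{f_y}$ is negligible. Also $\sqrt T\,\bar Y_i=KS_f$ for $f=K^{-1}x_i1_{B_K}$, and $\int v^2e^{-v}<\infty$. With Lemma 3 we obtain, on $G$,
$$TF(L)+\frac{\kappa^2T}2|\bar Y|^2=T\chi_t+\int_0^Tw(Y_s)ds-\Xi,\qquad|\Xi|\le\beta\Sigma+o(1).$$
Here $\beta=\tilde O(\varepsilon)$ and the $o(1)$ term are deterministic. The variable $\Sigma$ is an average of $S_f^2$ over a deterministic probability distribution of functions $|f|\le1$.

Lemma 1 and Jensen's inequality give $\mathbf M[e^{c\Sigma};G]\le CK^d$. By Hölder's inequality,
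$$\mathbf M\big[|e^\Xi-1|;G\big]\le\mathbf M[e^{|\Xi|};G]-\mathbf M(G)\le e^{o(1)}(CK^d)^{\beta/c}-\mathbf M(G)\to0. \tag{3.6}$$
Now (3.5) reads
$$Z_t\,1_G\,d\hat Q=\Big(\frac{\kappa^2T}{2\pi}\Big)^{d/2}\mathcal Z(\mathbb R^d)\,e^{-T\chi_t}\,e^\Xi\,1_G\,d\mathbf M.$$
Comparing total masses and using Lemma 2(c) proves (iii). It then follows from (3.6) that
$$\|\hat Q-\mathbf M\|_{TV}\to0. \tag{3.7}$$
Since $\tilde X=Y-Y_0$, this proves (iv).

### 3.4 Proof of (i), (ii) and (v)

Choose $a$ so that $\kappa a^2$ equals the threshold in (ii). Lemma 2 gives $T\lambda_{B_a}\to e^{-x}$ and $\mathbf M(Y\subset B_a)\to\exp(-e^{-x})$. The added Gaussian shift changes the squared maximum by $O(KT^{-1/2})$ in probability. Thus (3.7) proves (ii). In particular, $\max_s|Y_s|-\varrho_t\to0$ in probability.

Fix $\eta>0$. If $|z|\le\varrho_t$, then $B(z,\eta)$ contains a ball of radius $\eta/4$ lying in $B_{\varrho_t-\eta/2}$. Hence $T\int_{B(z,\eta)}\phi^2\ge c_\eta e^{\kappa\eta\varrho_t}$. By Lemma 2(a),
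$$\mathbf M\big(Y\text{ avoids }\overline{B(z,\eta)}\big)\le C\exp(-c'_\eta e^{\kappa\eta\varrho_t}).$$
A union bound over an $\eta$-net of $O(\varrho_t^d)$ points proves the Hausdorff convergence. Consequently $\max_s|\tilde X_s|=\varrho_t+|\bar X|+o(1)$ in probability. Since $\bar X=-Y_0+o(1)$, Lemma 2(c) completes the proof of (i).

For (v), note that $T\varepsilon^4=t^{(3\alpha-d-6)/(2\alpha)}$, and that Lemmas 1 and 2 apply to $\mathbf M_0$ as well.

Suppose $\alpha<2+d/3$. The density $d\mathbf M_0/d\mathbf M$ is proportional to $e^{\beta S_f}$, where $|f|\le1$ and $\beta=\sqrt T\|w-w_0\|_\infty=O(t^{-c})$. Since $|S_f|\le1+S_f^2$, the estimate (3.6) gives $\|\mathbf M-\mathbf M_0\|_{TV}\to0$.

Suppose $\alpha>2+d/3$. The polynomial $U_1$ is nonconstant, because its quartic coefficient $(4\kappa)^{-1}b_2\int(\Delta^2v)e^{-v}$ is positive. Choose $f\in C_c^\infty$ with $|f|\le1$ and nonzero covariance with $U_1$ under $\phi_0^2$. Then $|\int f\phi^2-\int f\phi_0^2|\ge c\varepsilon^2$.

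Consider $T^{-1}\int_0^Tf(Y_s-\bar Y)ds$, which is a function of $Y-Y_0$. By Lemma 1, w.h.p. it equals $\int f\phi^2+\tilde O(T^{-1/2})$ under $\mathbf M$, and $\int f\phi_0^2+\tilde O(T^{-1/2})$ under $\mathbf M_0$. The errors are $o(\varepsilon^2)$, so this statistic separates the two laws. ∎

## 4. Uniqueness at the critical exponent

From now on $\alpha=d+2$. This section proves Theorem B(i) except for existence, which is obtained in Section 5.3.

For $n\ge0$ put $I(n)=\int(n\log n-n+1)\,dy$. For $u\in[0,\infty]$, the minimum of $n\log n-n+1+nu$ over $n\ge0$ is $1-e^{-u}$, attained only at $n=e^{-u}$. Hence
$$I(n)+\mathcal H_{v*n}(\phi)\ge\mathcal E(\phi). \tag{4.1}$$
When $\mathcal E(\phi)<\infty$, equality holds exactly for $n=e^{-v*\phi^2}$. Thus $\chi=\inf_n[I(n)+\lambda(v*n)]$. If $\phi$ minimizes $\mathcal E$, then $n=e^{-v*\phi^2}$ attains this infimum and $\phi$ is a ground state for $v*n$.

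**Lemma 4.** For positive sequences $(A^0_j)_{j\ge1}$ and $(A_j^1)_{j\ge1}$, with the series taking values in $[0,\infty]$,
$$\lambda\Big(\sum_j\sqrt{A_j^0A_j^1}\,|x|^{2j}\Big)\le\frac12\lambda\Big(\sum_jA_j^0|x|^{2j}\Big)+\frac12\lambda\Big(\sum_jA_j^1|x|^{2j}\Big).$$

*Proof.* We first show that $\ell(a)=\lambda(\sum_{j=1}^ke^{a_j}|x|^{2j})$ is convex on $\mathbb R^k$. Analytic perturbation theory for a simple eigenvalue [8, Chapter VII] shows that $\ell$ is smooth and
$$\partial_j\ell=e^{a_j}\int|x|^{2j}\phi^2>0,$$
where $\phi$ is the radial ground state.

Increase $a_i$ so that the potential increases by $c|x|^{2i}$. Let $\tilde\phi$ and $\tilde\ell$ be the new ground state and energy. The radial equations give
$$s^{d-1}(\tilde\phi'\phi-\tilde\phi\phi')(s)=2\int_0^s(cu^{2i}-\tilde\ell+\ell)\,\phi\tilde\phi\,u^{d-1}du .$$
The integral over $(0,\infty)$ vanishes by self-adjointness. The integrand changes sign once, from negative to positive. So the right side is nonpositive and $\tilde\phi/\phi$ is nonincreasing. It follows that $\int|x|^{2j}\tilde\phi^2\le\int|x|^{2j}\phi^2$. Hence $\partial_i\partial_j\ell\le0$ for $i\ne j$.

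Spatial scaling shows that adding $(j+1)\theta$ to each $a_j$ multiplies $\ell$ by $e^\theta$. Thus $\sum_j(j+1)\partial_j\ell=\ell$, and
$$\sum_j(j+1)\,\partial_i\partial_j\ell=\partial_i\ell>0.$$
The symmetric matrix $\big((i+1)(j+1)\partial_i\partial_j\ell\big)$ has nonpositive off-diagonal entries and positive row sums. It is therefore diagonally dominant and positive definite. So $\ell$ is convex.

It remains to let $k\to\infty$. We may assume that the right side of the claimed inequality is finite. The ground states of the partial sums on the left are then bounded in $H^1$ and have bounded second moments. A subsequence converges in $L^2$. Lower semicontinuity and monotone convergence finish the proof. ∎

**Symmetry of minimizers.** Let $\phi$ be a minimizer, $\rho=\phi^2$ and $u=v*\rho$. Let $\Pi$ be an open half-space and $\sigma$ the reflection in its boundary. Polarization replaces $\rho$ by $\max(\rho,\rho\circ\sigma)$ on $\Pi$ and by $\min(\rho,\rho\circ\sigma)$ off $\Pi$. It preserves $\|\phi\|_2$ and $\|\nabla\phi\|_2$ [2].

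For $y\in\Pi$, polarization preserves $u(y)+u(\sigma y)$. This sum is finite outside a set of finite measure, since $\mathcal E(\phi)<\infty$. When it is finite,
$$u(y)-u(\sigma y)=\int_\Pi\big(v(x-y)-v(\sigma x-y)\big)\big(\rho(x)-\rho(\sigma x)\big)dx.$$
The first factor is strictly positive, and polarization replaces the second by its absolute value. By strict convexity, $e^{-u(y)}+e^{-u(\sigma y)}$ strictly increases unless $\rho-\rho\circ\sigma$ has one sign on $\Pi$. At the remaining $y$ it does not decrease, as one sees by truncating $v$ and passing to the limit. Minimality therefore forces $\rho-\rho\circ\sigma$ to have one sign on every half-space.

So $\rho$ is symmetric in every hyperplane that bisects its mass. Translate so that the coordinate hyperplanes do this. Then $\rho$ is even. Every hyperplane through $0$ now bisects the mass, and $\rho$ is radial. Every half-space containing $0$ carries at least half the mass, so $\rho\ge\rho\circ\sigma$ on it. Hence $\rho$ is nonincreasing.

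Since $v$ is not locally integrable, $u=\infty$ on the open ball $B_R$ where $\rho>0$. Thus $R<\infty$. The function $n=e^{-u}$ vanishes on $B_R$, is smooth and positive outside $\overline{B_R}$, and tends to $1$ at infinity.

**Mass coordinates.** For $q>0$ define $s(q)$ by $\int_{B_{s(q)}}n=q$, and put $z(q)=|B_{s(q)}|$. Then $z$ is $C^1$, $z'=1/n(s(q))\ge1$, and $z(0+)>0$. Conversely, every $C^1$ function with $z'\ge1$ and $z(0+)>0$ determines a radial $n$ in this way. A change of variables gives
$$I(n)=z(0+)+\int_0^\infty(z'-1-\log z')\,dq, \tag{4.2}$$
which is convex in $z$.

By the Poisson kernel formula, for $|x|<s$ the mean of $|x-y|^{-d}$ over $|y|=s$ is $s^{2-d}/(s^2-|x|^2)$. Apply $\Delta_x$ and use $\Delta|x|^{-d}=2d|x|^{-d-2}$. Integrating over $q$ yields
$$v*n(x)=\sum_{j\ge0}A_j|x|^{2j},\qquad A_j=\frac{(j+1)(2j+d)}d\int_0^\infty s(q)^{-d-2-2j}dq\in(0,\infty) \tag{4.3}$$
for $|x|<s(0+)$. For $|x|>s(0+)$ both sides of the first identity are infinite.

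**Uniqueness.** Take two minimizers centered at $0$, with data $n_i,z_i,s_i,A^i_j$ for $i=0,1$. Suppose $z_0\ne z_1$, and let $n$ correspond to $z=(z_0+z_1)/2$. Then $s\ge\sqrt{s_0s_1}$, strictly on a nonempty open set. By Cauchy–Schwarz,
$$A_j<\sqrt{A_j^0A_j^1}\qquad(j\ge0).$$
Use the arithmetic–geometric mean inequality for $j=0$ and Lemma 4 for the rest of the series. Together with (4.2), this gives
$$I(n)+\lambda(v*n)<\frac12\sum_{i=0,1}\big[I(n_i)+\lambda(v*n_i)\big]=\chi,$$
which is impossible. Hence $n_0=n_1=:n_*$.

The potential $W_*=v*n_*$ is smooth in $B_R$ and infinite outside $\overline{B_R}$. If $\psi$ attains $\lambda_*:=\lambda(W_*)$, so does $|\psi|$. By elliptic regularity and Harnack's inequality, $|\psi|$ is smooth and positive in $B_R$. Thus $\lambda_*$ is simple, and the two minimizers coincide. ∎

## 5. Localization at the critical exponent

### 5.1 Reduction to a box

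Put $\xi=T^{-1}\sum_i\delta_{\omega_i/r}$. The points $\omega_i/r$ form a Poisson process of intensity $T$. The rescaled potential is
$$V(x)=r^2V_\omega(rx)=(v\wedge t)*\xi(x).$$
Let $\Lambda=(-\lceil T\rceil^3,\lceil T\rceil^3)^d$. In this section $H=-\frac12\Delta+V$ with Dirichlet conditions on $\Lambda$. Its first two eigenvalues are $\lambda_1<\lambda_2$ and its ground state is $\varphi$. Redefine
$$d\hat Q=\hat Z^{-1}e^{-\int_0^TV(Y_s)ds}\,1_{\{Y\subset\Lambda\}}\,d\mathbb P\,d\mathbb W,\qquad\hat Z=\mathbb E(1,e^{-TH}1).$$
The heat kernel bound gives $\|\varphi\|_\infty\le e^{\lambda_1}$, hence $\|\varphi\|_1\ge e^{-\lambda_1}$. Therefore
$$e^{-(T+2)\lambda_1}\le(1,e^{-TH}1)\le|\Lambda|e^{-T\lambda_1}. \tag{5.1}$$

For a bounded, compactly supported $\phi$ admissible in (1.2), Jensen's inequality for the spectral measure gives
$$\|\phi\|_\infty^2\hat Z\ge\mathbb E\,e^{-T\mathcal H_V(\phi)}\ge e^{-T\mathcal E(\phi)}.$$
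Such functions suffice to approach $\chi$. Indeed, truncating and cutting off a general $\phi$ gives normalized $\phi_k\to\phi$ in $H^1$ with $\phi_k^2\le(1+o(1))\phi^2$. So $\hat Z\ge e^{-T\chi-o(T)}$. For every event $A$ of the environment we obtain
$$\hat Q(A)\le|\Lambda|\hat Z^{-1}\mathbb E[e^{-T\lambda_1};A]\le e^{T\chi+o(T)}\mathbb E[e^{-T\lambda_1};A]. \tag{5.2}$$
In particular $\lambda_1\le\chi+1$ w.h.p. under $\hat Q$.

Translate both $\xi$ and $Y$ by $-Y_0$. The resulting law has density with respect to $Q_t$ proportional to $|\{x:x+\mathcal R\subset\Lambda\}|/|\Lambda|$. This ratio is at most $1$, and it is $1-O(1/T)$ when $\mathcal R\subset B_{T^2}$. Since $Z_t\ge\hat Z/|\Lambda|$,
$$Q_t(\mathcal R\not\subset B_{T^2})\le Ce^{-cT^3}/Z_t\to0.$$
The translated law is thus within $o(1)$ of $Q_t$ in total variation. We work under $\hat Q$ from now on.

For bounded Lipschitz $\zeta$, testing the eigenvalue equation against $\zeta^2\varphi$ gives
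$$\mathcal H_V(\zeta\varphi)=\lambda_1\int\zeta^2\varphi^2+\frac12\int|\nabla\zeta|^2\varphi^2. \tag{5.3}$$
If $V\ge E>\lambda_1$ on $\Lambda\setminus B(z,s)$, a radial cutoff in (5.3) yields, for $a>0$,
$$(E-\lambda_1)\int_{|x-z|>s+a}\varphi^2\le\frac1{2a^2}\int_{|x-z|>s}\varphi^2. \tag{5.4}$$

### 5.2 Inserting Poisson points

**Lemma 5.** Fix $b\ge1$, and put $\theta=e^{-b}/4$ and $c_d=d^{-(d+2)/2}$. W.h.p. the following holds for all dyadic cubes $\square\subset\overline\Lambda$ of side $\delta\in[r^{-1/2},1]$. If some bounded Lipschitz $\zeta$ with $\zeta\varphi\ne0$ satisfies
$$\frac1{\theta\delta^d}\int|\nabla\zeta|^2\varphi^2+\sup_{y\in\square}\int v(x-y)\zeta^2\varphi^2\,dx\le b\int\zeta^2\varphi^2, \tag{5.5}$$
then $\xi(\square)\ge\theta\delta^d$, and consequently $V\ge c_d\theta\delta^{-2}$ on $\square$.

*Proof.* Let $k=\lfloor\theta T\delta^d\rfloor$. For large $t$, $k\ge\theta T\delta^d/2\ge\theta\sqrt T/2$. Let $A$ be the event that

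- $\lambda_1\le\chi+1$ and $\xi(\square)<\theta\delta^d$;
- adding any $k$ Poisson points in $\square$ raises $\lambda_1$ by at most $bk/T$.

By (5.3), with $\zeta\varphi$ as test function, (5.5) implies the second condition. Note that $bk/T\le1$.

Let $\nu=T\xi(\square)$ be the number of points in $\square$, and set
$$\Psi(\xi)=e^{-T\lambda_1}1\{\lambda_1\le\chi+2,\ \nu\le2\theta T\delta^d\}.$$
The multivariate Mecke formula [9, Theorem 4.4] states that
$$T^k\int_{\square^k}\mathbb E\,\Psi\Big(\xi+T^{-1}\sum_{i=1}^k\delta_{y_i}\Big)dy=\mathbb E\big[\nu(\nu-1)\cdots(\nu-k+1)\Psi(\xi)\big].$$
The left side is at least $(T\delta^d)^ke^{-bk}\mathbb E[e^{-T\lambda_1};A]$. By (5.1), the right side is at most $C(2\theta T\delta^d)^k\hat Z$. Hence (5.2) gives $\hat Q(A)\le C|\Lambda|2^{-k}$.

There are polynomially many cubes, so a union bound applies. The bound on $V$ holds because $v\wedge t\ge(\sqrt d\,\delta)^{-d-2}$ on $\square-\square$. ∎

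### 5.3 Convergence of the environment and the ground state

**Compactness.** Take $b=1$ in Lemma 5. Fix a dyadic $\delta\le1$ with $c_d\theta\delta^{-2}\ge2(\chi+1)$. Call a dyadic cube of side $\delta$ *sparse* if $\xi(\square)<\theta\delta^d$. Under $\mathbb P$, cubes are sparse independently, each with probability at most $e^{-T\delta^d/8}$. By (5.2), for a large constant $k_0$, w.h.p. there are at most $k_0$ sparse cubes in $\Lambda$.

Since $\int V\varphi^2\le\chi+1$, these cubes carry at least half of the mass of $\varphi^2$. So we can choose, measurably, $q\in\mathbb Z^d\cap\overline\Lambda$ with
$$\int_{q+[0,1]^d}\varphi^2\ge\frac1{2k_0}.$$

Let $0\le\zeta\le1$ equal $1$ on $B(q,M)$ and $0$ off $B(q,2M)$, with $|\nabla\zeta|\le1/M$. For a large constant $M$, (5.5) holds for every cube of side $\delta$ meeting $\Lambda\setminus B(q,4M)$. Thus $V\ge2(\chi+1)$ on that set. By (5.4), $\int_{|x-q|>4M+a}\varphi^2\le C/a^2$ for all $a>0$. Since $\varphi$ is also bounded in $H^1$, w.h.p. $\varphi(\cdot+q)$ lies in a fixed compact subset of $L^2$.

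**Large deviations.** Let $\mathcal M$ be the space of Radon measures with the vague topology. Set $I=\infty$ on measures without a density. Under $\mathbb P$, $\xi$ satisfies the large deviation upper bound on $\mathcal M$ with speed $T$ and good rate function $I$. This is standard: for $f\in C_c$,
$$\mathbb E\,e^{T\int fd\xi}=e^{T\int(e^f-1)},$$
the Legendre transform of $\int(e^f-1)$ is $I$, and Chernoff bounds give exponential tightness (see [3, Theorem 4.5.3]).

Let $\mathcal C\subset\mathcal M\times[0,\chi+1]$ be closed. Cut $[0,\chi+1]$ into short closed intervals. The corresponding slices of $\mathcal C$ have closed projections on $\mathcal M$. Apply the upper bound to these projections, use (5.2), and sum over the polynomially many values of $q$. Letting the interval length tend to zero gives
$$\limsup\frac1T\log\hat Q\big((\xi(\cdot+q),\lambda_1)\in\mathcal C\big)\le\chi-\inf_{(n,\lambda)\in\mathcal C}\big(I(n)+\lambda\big).$$
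So $(\xi(\cdot+q),\lambda_1)$ approaches the compact set $\{I(n)+\lambda\le\chi\}$ in probability.

**Identification of the limit.** We can now choose sets $\Omega_t$ of environments with $\hat Q(\Omega_t)\to1$ and the following property. Every sequence of environments in $\Omega_t$, with $t\to\infty$, has a subsequence along which
$$\xi(\cdot+q)\to n,\qquad\lambda_1\to\lambda,\qquad\varphi(\cdot+q)\to\phi\ \text{ in }L^2\text{ and weakly in }H^1,$$
where $I(n)+\lambda\le\chi$.

Let $g\in C_c$ with $0\le g\le v$. For large $t$ we have $V\ge g*\xi$. Also $g*\xi(\cdot+q)\to g*n$ locally uniformly. Letting $g\uparrow v$ gives the lower semicontinuity bound
$$\mathcal H_{v*n}(\phi)\le\liminf\mathcal H_V(\varphi)=\lambda. \tag{5.6}$$
By (4.1), $\phi$ minimizes $\mathcal E$, $n=e^{-v*\phi^2}$, and $\lambda=\lambda(v*n)$. This proves existence and completes Theorem B(i).

By uniqueness, $\phi$ is a translate of $\phi_*$. Let $m=m(\xi)$ be the coordinatewise median of $\varphi^2dx$. The only such median of $\phi_*^2dx$ is $0$. Therefore, uniformly on $\Omega_t$,
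$$\xi(\cdot+m)\to n_*,\qquad\lambda_1\to\lambda_*,\qquad\varphi(\cdot+m)\to\phi_*\text{ in }L^2. \tag{5.7}$$
For each environment we now use coordinates in which $m=0$.

### 5.4 A high wall outside the ball

**Lemma 6.** For every $\eta>0$ there is $c>0$ such that w.h.p. $V\ge cr$ on $\Lambda\setminus B_{R+\eta}$.

*Proof.* Use Lemma 5 with $b=2(2/\eta)^{d+2}+4$. Let $\delta_j=2^{-j}$ and $h_j=\sqrt{\delta_j}$. Let $j_0$ be a large constant, depending only on $d$ and $\eta$. Put
$$R_{j_0}=R+\eta/2,\qquad R_{j+1}=R_j+3h_j,$$
so that $R_j<R+\eta$ for all $j\ge j_0$. Define
$$M(s)=\int_{|x|>s}\varphi^2,\qquad u_j(y)=\int(|x-y|\vee\delta_j)^{-d-2}\varphi(x)^2dx.$$
We prove by induction, as long as $\delta_j\ge r^{-1/2}$, that
$$M(R_j)\le\delta_j^{d+3},\qquad u_j(y)\le(2/\eta)^{d+2}+\sum_{i=j_0}^j\delta_i\quad\text{for }|y|\ge R_j+h_j. \tag{5.8}$$
By (5.7), w.h.p. $M(R)\le\delta_{j_0}^{d+3}$. This implies (5.8) for $j=j_0$.

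Assume (5.8) for $j$. Let $\square$ be a dyadic cube of side $\delta_j$ meeting $\Lambda\setminus B_{R_j+2h_j}$. Take
$$\zeta(x)=\min\{1,(\delta_j^{-1}\operatorname{dist}(x,\square)-1)_+\}.$$
The set $\{\zeta<1\}$ contains $\square$ and lies outside $B_{R_j+h_j}$. So $\int\zeta^2\varphi^2\ge1/2$, and the left side of (5.5) is at most $\delta_j/\theta+\sup_\square u_j\le b/2$. Lemma 5 gives
$$V\ge c_d\theta\delta_j^{-2}\quad\text{on }\Lambda\setminus B_{R_j+2h_j}. \tag{5.9}$$
Now (5.4) with $a=h_j$ yields
$$M(R_{j+1})\le\frac{\delta_j}{c_d\theta}M(R_j)\le\delta_{j+1}^{d+3}.$$
If $|y|\ge R_{j+1}+h_{j+1}$, the kernels defining $u_{j+1}(y)$ and $u_j(y)$ differ only on $B(y,\delta_j)$, which lies outside $B_{R_{j+1}}$. Hence
$$u_{j+1}(y)\le u_j(y)+\delta_{j+1}^{-d-2}M(R_{j+1})\le u_j(y)+\delta_{j+1}.$$
This closes the induction. Apply (5.9) at the last $j$ with $\delta_j\ge r^{-1/2}$. ∎

### 5.5 Confinement

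Fix an environment satisfying the conclusion of Lemma 6 and $\lambda_1\le\chi+1$. Put $\tau=T/\lceil T\sqrt r\rceil\sim r^{-1/2}$, and define an operator on $L^2(\Lambda)$ by
$$\mathcal Kf(x)=E_x\Big[e^{-\int_0^\tau V(Y_s)ds}f(Y_\tau);\ Y[0,\tau]\subset\Lambda,\ Y[0,\tau]\not\subset B_{R+2\eta}\Big].$$
A contributing path either has diameter at least $\eta$ or stays outside $B_{R+\eta}$. Thus $\mathcal K1\le Ce^{-c\sqrt r}$. The operator is symmetric by time reversal, so its $L^2$ norm obeys the same bound.

Sum over the $T/\tau$ time intervals of length $\tau$ and use (5.1):
$$\hat Q(Y\not\subset B_{R+2\eta}\mid\xi)\le\frac T\tau\cdot\frac{|\Lambda|e^{-(T-\tau)\lambda_1}\|\mathcal K\|}{e^{-(T+2)\lambda_1}}\le CT^Ce^{-c\sqrt r}\to0. \tag{5.10}$$
Outside $B_{R+2\eta}$ we also have $\varphi=e^{\tau\lambda_1}\mathcal K\varphi\le Ce^{-c\sqrt r}$.

Shrink $\Omega_t$ so that Lemma 6 holds on it with $\eta=1$. The last bound and (5.7) then give $\varphi\to\phi_*$ in $L^1$, uniformly on $\Omega_t$.

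### 5.6 Completion of the proof of Theorem B

We argue conditionally on $\xi$, along an arbitrary sequence of environments in $\Omega_t$. The conclusions are then uniform on $\Omega_t$.

**Spectral gap.** We claim that $\liminf(\lambda_2-\lambda_1)>0$. Otherwise $\lambda_2\to\lambda_*$ along a subsequence. The second eigenfunctions are then bounded in $H^1$ and have mass $O(1/r)$ outside $B_{R+1}$. A further subsequence converges in $L^2$ to a unit vector $\psi\perp\phi_*$. The argument for (5.6) gives $\mathcal H_{W_*}(\psi)\le\lambda_*$. This contradicts the simplicity of $\lambda_*$.

**Occupation measure and range.** Lemma 1 with $O=O'=\Lambda$, together with (5.1), gives $\hat Q[e^{cS_f^2}\mid\xi]\le C|\Lambda|$ for $|f|\le1$. Hence $L\to\phi_*^2dx$ weakly in probability.

With (5.10), this shows that $\bar Y\to0$. Since $\phi_*>0$ on $B_R$, it also shows that $Y[0,T]$ converges to $\overline{B_R}$ in Hausdorff distance. We may therefore center at $\bar Y$ instead of $m$. In view of (5.7), this proves (ii) and (iii).

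**The process.** Fix $S$. The conditional law of $(Y_s)_{s\le S}$ has $\mathbb W$-density
$$p=e^{S\lambda_1-\int_0^SV(Y_s)ds}\,1_{\{Y[0,S]\subset\Lambda\}}\,g(Y_S),\qquad g=\frac{e^{(T-S)\lambda_1}e^{-(T-S)H}1}{e^{T\lambda_1}(1,e^{-TH}1)}.$$
The spectral gap gives $g=\varphi/\|\varphi\|_1+O(|\Lambda|e^{-cT})$ in $L^1$. So $g\to g_*:=\phi_*/\|\phi_*\|_1$ in $L^1$.

Let $\tilde p$ be $p$ with $g$ replaced by $g_*$. Since $Y_S$ has Lebesgue distribution under $\mathbb W$, we have $\|p-\tilde p\|_{L^1(\mathbb W)}\to0$. Moreover $\tilde p\le Cg_*(Y_S)$, which is integrable. Approximating $v$ from below as in (5.6) gives, for every path,
$$\limsup\tilde p\le p_*:=e^{S\lambda_*-\int_0^SW_*(Y_s)ds}g_*(Y_S).$$
By dominated convergence, $(\tilde p-p_*)_+\to0$ in $L^1(\mathbb W)$. In particular $\int p_*\,d\mathbb W\ge1$.

Almost every path that is not contained in $B_R$ spends positive time where $W_*=\infty$, so $p_*$ vanishes on such paths. Girsanov's formula, applied in compact subballs of $B_R$, identifies $p_*\,d\mathbb W$ with the law of $Y^*$ restricted to paths that do not reach $\partial B_R$ by time $S$. Its mass is thus at most $1$, and hence equal to $1$.

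It follows that $Y^*$ does not reach the boundary, and that $p\to p_*$ in $L^1(\mathbb W)$. Subtracting $Y_0$ gives the total variation statement in (iv). Finally, the convergence of the range gives $\max_{s\le T}|Y_s-Y_0|=R+|Y_0|+o(1)$ in probability, and $Y_0\Rightarrow Y_0^*$. ∎
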